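# Symmetry resolved entanglement near a partially reflecting boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the charged and symmetry resolved entropies of a semi-infinite chain of free fermions whose end is coupled to a general quadratic environment. For blocks away from the boundary, we prove that the boundary contribution has a scaling limit which depends on the environment only through the reflection probability $R$ at the Fermi level. For every real Rényi index, the limit is determined by one convergent sum over partitions. For a single block this sum is a Painlevé VI tau function, and it also governs a block that contains a defect. At $R=1$ we obtain a proof of the boundary factor proposed by Bonsignori and Calabrese. For $0<R<1$ the boundary contribution to the entropy depends on the charge sector.

## 1 Introduction

When a state has a conserved $U(1)$ charge, the entanglement of a subsystem $A$ can be split among the charge sectors [1,2]. The basic objects are the charged moments $Z_n(\alpha)=\mathrm{Tr}[\rho_A^ne^{i\alpha Q_A}]$. For a block of $\ell$ sites in the infinite tight-binding chain they behave as [3,4]

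$$
\log Z^0_n(\alpha)=\frac{i\alpha k_F\ell}{\pi}-2\Delta_{n,\alpha}\log(2\ell\sin k_F)+\Upsilon(n,\alpha)+o(1),\qquad \Delta_{n,\alpha}=\frac1{12}\Big(n-\frac1n\Big)+\frac1n\Big(\frac{\alpha}{2\pi}\Big)^2, \tag{1.1}
$$

with a known constant $\Upsilon$. A superscript $0$ will always refer to the infinite homogeneous chain.

Bonsignori and Calabrese [5] placed the block at distance $\ell_0$ from an open end and found

$$
\frac{Z_n(\alpha)}{Z_n^0(\alpha)}\to(1-x)^{-\Delta_{n,\alpha}},\qquad x=\frac{\ell^2}{(2\ell_0+\ell)^2}. \tag{1.2}
$$

Their derivation uses a conjecture on two-block determinants [6], and assumes that two different boundary conditions have the same asymptotics. For $\alpha=0$ the factor also appears in Refs. [7,8]. The recent Riemann–Hilbert analysis of Ref. [9] covers the block attached to the boundary only.

An open end reflects every particle, whereas a weak link, an impurity or a reservoir reflects a fraction $R$ of them. For a block touching such a defect, the coefficient of the logarithm is known [10], also with a flux [11]. For other positions, the results we know of concern the continuum Dirac field. Mintchev and Tonni solved configurations symmetric about the defect [8]. Kruthoff, Mahajan and Murdia [12] expanded the entropy in $R$, in $1-R$ and in $x$, and left the general case open. Very recently, Ref. [13] reduced the Rényi entropies to a functional determinant on the worldline of the defect, which depends on the coupling only through $R$. Both [12] and [13] observe that the defect term is unchanged when an endpoint is reflected through the defect.

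In this work we solve the lattice problem for every $R$. The answer is built from the series

$$
\tau_\beta(x,R)=\sum_\lambda R^{d(\lambda)}x^{|\lambda|}\prod_{(i,j)\in\lambda}\Big(\frac{\beta+j-i}{h_{ij}}\Big)^2, \tag{1.3}
$$

which runs over all partitions and converges for $|x|<1$. Here $|\lambda|$ is the number of boxes, $d(\lambda)$ is the number of diagonal boxes, and $h_{ij}$ are the hook lengths. We prove that, as $\ell,\ell_0\to\infty$ at fixed ratio,

$$
\frac{Z_n(\alpha)}{Z^0_n(\alpha)}\to\prod_{k=-(n-1)/2}^{(n-1)/2}\tau_{\beta_k}(x,R),\qquad \beta_k=\frac kn+\frac{\alpha}{2\pi n}, \tag{1.4}
$$

for integer $n$ and $|\mathrm{Re}\,\alpha|<\pi$. For the von Neumann entropy we prove

$$
S_{\rm vN}-S^0_{\rm vN}\to\pi\int_0^\infty\frac{\log\tau_{iw}(x,R)}{\sinh^2\pi w}\,dw . \tag{1.5}
$$

Eq. (4.9) extends (1.4) to all real $n>0$ and to any number of blocks. To our knowledge, the lattice theorem, the explicit solution with its Painlevé equation, and the resolution in charge are new.

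Sec. 2 defines the model and recalls the bulk results we need. Sec. 3 sets up the scaling limit. Sec. 4 treats blocks away from the boundary, and Sec. 5 relates them to a block that contains a defect. Sec. 6 performs the symmetry resolution, and Sec. 7 concludes.

## 2 Symmetry resolved entanglement: free fermions with a general boundary

### 2.1 Charged moments and bulk results

The symmetry resolved moments and entropies are

$$
\mathcal Z_n(q)=\int_{-\pi}^{\pi}\frac{d\alpha}{2\pi}e^{-iq\alpha}Z_n(\alpha),\qquad S_n(q)=\frac1{1-n}\log\frac{\mathcal Z_n(q)}{\mathcal Z_1(q)^n}, \tag{2.1}
$$

and $S_{\rm vN}(q)$ is the limit $n\to1$. For a Gaussian state with correlation matrix $C_A$ one has [1,14]

$$
\log Z_n(\alpha)=\mathrm{Tr}f_{n,\alpha}(C_A),\qquad f_{n,\alpha}(\nu)=\log[\nu^ne^{i\alpha}+(1-\nu)^n]. \tag{2.2}
$$

Throughout, $\gamma=e^{2\pi i\beta}-1$. For integer $n$,

$$
f_{n,\alpha}(\nu)=\sum_k\log(1+\gamma\nu)\big|_{\beta=\beta_k}. \tag{2.3}
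$$

For one block, the Fisher–Hartwig theorem [15] states that

$$
\det(1+\gamma C^0_A)=e^{2i\beta k_F\ell}(2\ell\sin k_F)^{-2\beta^2}[G(1+\beta)G(1-\beta)]^2(1+o(1)), \tag{2.4}
$$

locally uniformly in $|\mathrm{Re}\,\beta|<1/2$, where $G$ is the Barnes function. This proves (1.1) for integer $n$.

In Sec. 6 we also need the Landau–Widom law. If $\phi$ is continuous and $|\phi(\nu)|\le C[\nu(1-\nu)]^\delta$ for some $\delta>0$, then

$$
\mathrm{Tr}\,\phi(C_A^0)=\frac{\log\ell}{\pi^2}\int_0^1\frac{\phi(\nu)\,d\nu}{\nu(1-\nu)}+o(\log\ell). \tag{2.5}
$$

For polynomials this follows by expanding (2.4) in $\gamma$. It extends by approximation, because at most $C\log\ell\,\log(1/\epsilon)$ eigenvalues lie in $(\epsilon,1-\epsilon)$ [16].

### 2.2 The model and its correlation matrix

We take $N=1$ or $2$ semi-infinite leads, with sites $j\ge1$ and hopping $-1$. Their first sites are coupled, by a map $v$ from $\mathbb C^N$, to a *core* with an arbitrary bounded one-particle Hamiltonian $h_c$. Let $h$ be the total one-particle Hamiltonian, and let $\Pi$ project on its spectrum below $\mu=-2\cos k_F$, with $0<k_F<\pi$. Up to a transposition, $C_A=\chi\Pi\chi$, where $\chi$ projects on $A$.

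Put $\varepsilon=-z-1/z$ with $|z|<1$. The Schur complement formula gives the resolvent on the leads:

$$
(h-\varepsilon)^{-1}_{ij}=\frac{z^{|i-j|}+\mathsf S(z)z^{i+j}}{z^{-1}-z},\qquad \mathsf S(z)=-1+(z^{-1}-z)\,v^\dagger(h_c-\varepsilon-zvv^\dagger)^{-1}v. \tag{2.6}
$$

The $N\times N$ matrix $\mathsf S(z)$ is the scattering matrix. It is regular at $z=0$ and satisfies $\mathsf S(\bar z)=\mathsf S(z)^\dagger$. Our only assumption is that the limit

$$
\mathsf S=\lim_{t\downarrow0}\mathsf S(e^{ik_F-t})
$$

exists. For a finite core this always holds, since $\mathsf S(z)$ is then rational and unitary on $|z|=1$.

For $N=1$ we write $r=\mathsf S$ and $R=|r|^2$. In this case $\mathsf S(z)=-(1-m/z)/(1-zm)$, where $m=v^\dagger(h_c-\varepsilon)^{-1}v$ is a Herglotz function. Hence, for any core, the limit exists at almost every $k_F$, and $R\le1$. The open chain has $r=-1$. A bond $t_0$ to a second half-line has $m=t_0^2z$, which realises every $R\in[0,1]$.

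For real $e\neq\mu$ one has

$$
\mathbb 1_{e<\mu}=\frac{k_F}\pi+\frac1\pi\,\mathrm{Im}\int\frac{d\varepsilon}{\varepsilon-e},
$$

along the image of the ray $z=e^{ik_F-t}$, $t>0$. The imaginary parts of the truncated integrals are bounded by $\pi$, so we may substitute $h$ for $e$. Normalisable states at energy $\mu$ vanish on the leads. We find $\Pi_{ij}=T_{ij}+H_{ij}$, with

$$
T_{ij}=\frac{\sin k_F(i-j)}{\pi(i-j)},\qquad H_{ij}=\frac1{2\pi i}\sum_\pm\pm e^{\pm ik_F(i+j)}\int_0^\infty\mathsf S(e^{\pm ik_F-t})\,e^{-t(i+j)}dt. \tag{2.7}
$$

This Toeplitz+Hankel form is exact and includes the bound states.

## 3 Scaling limit of Toeplitz+Hankel matrices

### 3.1 Convergence to the continuum

Let $L\to\infty$ be the common scale of all lengths. We unfold the two Fermi points onto $\mathcal H=L^2(\mathbb R)\otimes\mathbb C^N$. Let $\theta_\pm$ project on $\pm y>0$. Let $P$ project on negative frequencies, so that its kernel is $1/[2\pi i(y-y'-i0)]$. For $u\in\mathcal H$ define

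$$
(J_Lu)_j=e^{ik_Fj}u_j+e^{-ik_Fj}u_{-j},\qquad u_j=\sqrt L\int_{|y-j/L|<1/2L}u(y)\,dy, \tag{3.1}
$$

on the leads, and $J_Lu=0$ on the core. Then $\|J_L\|\le\sqrt2$. Also $J_L^\dagger J_L\to1$ weakly, because for smooth functions the oscillating cross terms vanish by summation by parts.

For uniformly bounded lattice operators we use three relations.

- $X_L\to X$ means that $X_LJ_L-J_LX$ and $X_L^\dagger J_L-J_LX^\dagger$ tend to zero strongly.
- $X_L\Rightarrow X$ means that $X$ is trace class and $\|X_L-J_LXJ_L^\dagger\|_1\to0$.
- $X_L\simeq Y_L$ means that the singular values $s_k$ of $X_L-Y_L$ satisfy $\sup_L\sum_ks_k^\delta<\infty$ for every $\delta>0$.

The relations $\to$ and $\simeq$ respect sums and products. If $X_L\to X$ and $Y_L\Rightarrow Y$, then approximating $Y$ by finite rank operators gives

$$
X_LY_L\Rightarrow XY,\qquad Y_LX_L\Rightarrow YX,\qquad Y_L\to Y,\qquad \mathrm{Tr}\,Y_L\to\mathrm{Tr}\,Y .
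$$

We call $X_L$ *regular* if it converges in the sense $\Rightarrow$ and $X_L\simeq0$. For an interval $U\subset[0,\infty)$, let $\chi_U$ project on the sites with $j/L\in U$. It converges to the projection on $|y|\in U$. We need the following facts.

**(a)** $T\to\theta_+P\theta_++\theta_-P\theta_-$.

Indeed, on $\mathbb Z$ the sine kernel projects on the momenta in $(-k_F,k_F)$. If $\hat u\in C_c^\infty(\mathbb R\setminus0)$ and $L$ is large, it therefore acts on $e^{ik_Fj}u_j$ exactly as $P$ acts on $u$. By density this holds asymptotically for every $u$. Apply this to $\theta_+u$ and, after the reflection $j\to-j$, to $\theta_-u$. Then restrict to $j\ge1$.

**(b)** Let $U=[c_1,c_2]$, and suppose that $U$ or $V$ stays away from $0$. Then $\chi_UH\chi_V$ is regular. Moreover,

$$
H\to\mathsf S\,\theta_+P\theta_-+\mathsf S^\dagger\theta_-P\theta_+ . \tag{3.2}
$$

To see this, put $y=i/L$ and $y'=j/L$, and expand (2.7) as

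$$
H_{ij}=\frac1{2\pi iL}\sum_\pm\pm e^{\pm ik_F(i+j)}\sum_{k\ge0}(c_2-y)^k\int_0^\infty\mathsf S(e^{\pm ik_F-t/L})\frac{t^k}{k!}e^{-t(c_2+y')}dt. \tag{3.3}
$$

The integral is bounded by $C(c_2+y')^{-k-1}$, and it tends to $(c_2+y')^{-k-1}$ times $\mathsf S$ or $\mathsf S^\dagger$. The $k$-th term thus has rank at most $2N$ and norm at most $C\rho^k$, where $\rho=(c_2-c_1)/(c_2+\inf V)<1$. Each term converges by dominated convergence, so the sum is regular, with the limit kernel given by (3.2). Eq. (3.2) itself follows because $\|H\|\le2$ and functions with compact support away from $0$ are dense.

**(c)** If $U=[0,c]$ and $V=[c',\infty)$ with $c<c'$, then $\chi_UT\chi_V$ is regular. The proof is the same, using $1/(j-i)=\sum_ki^k/j^{k+1}$.

### 3.2 A bound for singular test functions

For non-integer $n$, the function (2.2) is singular at $\nu=0$ and $1$. We control it through the spectral shift function, following Ref. [17].

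Let $X$ and $Y$ be self-adjoint with spectra in $[0,1]$, and let $X-Y$ be trace class with singular values $s_k$. For polynomials, Krein's formula reads $\mathrm{Tr}[f(X)-f(Y)]=\int_0^1f'\xi$. Adding the rank one components of $X-Y$ one at a time gives $\xi=\sum_k\xi_k$, with $|\xi_k|\le1$ and $\int|\xi_k|=s_k$. By Hölder's inequality, for $1<p<\infty$,

$$
\big|\mathrm{Tr}[f(X)-f(Y)]\big|\le\|f'\|_{L^p(0,1)}\sum_ks_k^{1-1/p}. \tag{3.4}
$$

We call an absolutely continuous $f$ *admissible* if $f'\in L^p(0,1)$ for some $p>1$. The functions $f_{n,\alpha}$ and $\partial_nf_{n,\alpha}$ are admissible for $n>0$ and $|\mathrm{Re}\,\alpha|<\pi$. Locally in $(n,\alpha)$, they depend continuously on the parameters in a common such norm.

## 4 Blocks away from the boundary

Let $N=1$, and let $A$ be a finite union of blocks whose endpoints, divided by $L$, tend to $0<a_1<b_1<a_2<\cdots$. We put $I=\bigcup_i[a_i,b_i]$. The reference matrix is $C_A^0=\chi T\chi$.

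### 4.1 The scaling limit

By (a) and (b), $C_A^0\to K_0$ and $C_A-C_A^0\Rightarrow K_r-K_0$, where

$$
K_r=\begin{pmatrix}P_{I,I}&rP_{I,-I}\\ \bar rP_{-I,I}&P_{-I,-I}\end{pmatrix}\quad\text{on }L^2(I)\oplus L^2(-I). \tag{4.1}
$$

Telescoping the differences of powers shows that, for polynomials,

$$
\mathrm{Tr}[f(C_A)-f(C_A^0)]\to\Phi[f]\equiv\mathrm{Tr}[f(K_r)-f(K_0)]. \tag{4.2}
$$

Since $C_A\simeq C_A^0$, Eq. (3.4) bounds the left side by $C_p\|f'\|_p$, uniformly in $L$. Polynomials are dense in this norm. Therefore the limit exists for every admissible $f$, uniformly on compact families. By duality it equals $\Phi[f]=\int_0^1f'\xi$, with a real function $\xi$ that lies in every $L^{p}$ with $p<\infty$. Note that $\Phi[\nu]=0$, because $K_r-K_0$ is off-diagonal.

### 4.2 The tau function

To find $\xi$, we compute

$$
\tau_\beta\equiv\exp\Phi[\log(1+\gamma\nu)]=\det\big[(1+\gamma K_r)(1+\gamma K_0)^{-1}\big]
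$$

for small $\beta$. On both $I$ and $-I$ we change variable to $s=(|y|-a_1)/(|y|+a_1)$, including the square root of the Jacobian. Both sets become $\tilde I=\bigcup[\tilde a_i,\tilde b_i]\subset[0,1)$.

The diagonal blocks of $K_r$ become the compression $\tilde P$ of $P$ to $\tilde I$ and its transpose. The kernel $1/(|y|+|y'|)$ becomes $1/(1-ss')$. This is the kernel of $VV^\top$, where $V:\ell^2(\mathbb N_0)\to L^2(\tilde I)$ sends the $k$-th basis vector to $s^k$. The off-diagonal blocks are thus $rVV^\top/2\pi i$ and $-\bar rVV^\top/2\pi i$. Taking the Schur complement gives

$$
\tau_\beta=\det(1+RMM^\top),\qquad M=\frac{\gamma}{2\pi i}V^\top(1+\gamma\tilde P)^{-1}V. \tag{4.3}
$$

The resolvent is obtained from a scalar Riemann–Hilbert problem. For $\psi\in L^2(\tilde I)$ let $\Psi(z)=\frac1{2\pi i}\int\psi(s)\,ds/(z-s)$. Its boundary values from above and below satisfy $\tilde P\psi=\Psi_-$ and $\psi=\Psi_--\Psi_+$. The equation $(1+\gamma\tilde P)\psi=1/(1-vs)$, with $0<|v|<1$, becomes

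$$
(1+\gamma)\Psi_--\Psi_+=\frac1{1-vs}.
$$

The function $\omega(z)=\prod_i[(z-\tilde b_i)/(z-\tilde a_i)]^\beta$ obeys $\omega_+=(1+\gamma)\omega_-$. Hence

$$
\Psi(z)=\frac{1-\omega(z)/\omega(1/v)}{\gamma(1-vz)} .
$$

This function has no pole, vanishes at infinity and has square integrable boundary values, so it is the required solution. Evaluating it at $z=1/u$ yields

$$
\sum_{j,k\ge0}M_{jk}u^jv^k=\frac{1-\Omega(u)/\Omega(v)}{u-v},\qquad \Omega(u)=\omega(1/u)=e^{-\sum_{k\ge1}\mathsf p_ku^k/k}, \tag{4.4}
$$

where $\mathsf p_k=\beta\sum_i(\tilde b_i^k-\tilde a_i^k)$. The entries of $M$ decay geometrically, so (4.3) is entire in $\beta$.

Eq. (4.4) is the generating function of the hook Schur functions with power sums $\mathsf p_k$, namely $M_{jk}=(-1)^js_{(k|j)}$ [18, §I.3]. By Giambelli's formula, the $d\times d$ minors of $M$ are, up to sign, the Schur functions with $d$ diagonal boxes. The Cauchy–Binet formula then gives the absolutely convergent series

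$$
\tau_\beta=\sum_\lambda R^{d(\lambda)}s_\lambda(\mathsf p)^2 . \tag{4.5}
$$

Transposing the partitions shows that $\tau_\beta$ is even in $\beta$.

For one block, $\tilde I=[0,\sqrt x]$ with $x=(b-a)^2/(b+a)^2$, which is the ratio in (1.2). Then $\mathsf p_k=\beta x^{k/2}$, and the hook-content formula turns (4.5) into (1.3). Explicitly,

$$
M_{jk}=\beta\,\frac{(1-\beta)_j(1+\beta)_k}{j!\,k!}\,\frac{x^{(j+k+1)/2}}{j+k+1}. \tag{4.6}
$$

The weights in (1.3) are those of the $z$-measures of Borodin and Olshanski [19], with an additional factor $R$ for each diagonal box.

### 4.3 Charged moments and entropies

By definition,

$$
\log\tau_\beta=\int_0^1\frac{\xi(\nu)\,d\nu}{\nu+1/\gamma}. \tag{4.7}
$$

The right side is analytic for $|\mathrm{Re}\,\beta|<1/2$, so (4.7) holds in the whole strip and $\tau_\beta$ has no zeros there. Together with (2.3), this proves (1.4).

As $\beta\to\frac12+iw$ from inside the strip, $-1/\gamma$ approaches $\nu(w)=(1+\tanh\pi w)/2$ from above. Let $\vartheta(w)$ be the corresponding limit of $\mathrm{Im}\log\tau_\beta$. Stieltjes inversion gives $\pi\xi(\nu(w))=\vartheta(w)$ almost everywhere, so that

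$$
\Phi[f]=\frac1\pi\int_{-\infty}^\infty\vartheta(w)\,\frac{d f(\nu(w))}{dw}\,dw. \tag{4.8}
$$

For all real $n>0$ and $|\mathrm{Re}\,\alpha|<\pi$, locally uniformly, we arrive at

$$
\boxed{\ \frac{Z_n(\alpha)}{Z_n^0(\alpha)}\to F_n(\alpha)=\exp\Big\{n\int_{-\infty}^\infty\big[\tanh(\pi nw+\tfrac{i\alpha}2)-\tanh\pi w\big]\vartheta(w)\,dw\Big\}.\ } \tag{4.9}
$$

**Perfect reflection.** At $R=1$, the Cauchy identity sums (4.5):

$$
\tau_\beta=e^{\sum_k\mathsf p_k^2/k}=X^{\beta^2},\qquad X=\prod_{i,j}\frac{(a_i+b_j)^2}{(a_i+a_j)(b_i+b_j)}. \tag{4.10}
$$

Then $\vartheta=w\log X$, and (4.9) gives $F_n(\alpha)=X^{\Delta_{n,\alpha}}$. For one block $X=1/(1-x)$. This proves (1.2) for every real $n>0$ and every perfectly reflecting boundary, whatever its phase shift.

**Von Neumann entropy.** We use the identity

$$
-\nu\log\nu-(1-\nu)\log(1-\nu)=\frac\pi2\int_0^\infty\frac{\log[1+4\nu(1-\nu)\sinh^2\pi w]}{\sinh^2\pi w}\,dw,
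$$

which is checked by differentiating in $\nu$. The numerator is the sum of $\log(1+\gamma\nu)$ at $\beta=\pm iw$. Its $\nu$-derivative has a fixed sign on each side of $\nu=1/2$, so Fubini's theorem lets us apply $\Phi$ under the integral. This proves (1.5).

For real $\gamma>-1$, the matrix $V^\top(1+\gamma\tilde P)^{-1}V$ and its transpose are both positive. Hence $\tau_{iw}=\prod_k(1-R\kappa_k)$ with $\kappa_k\ge0$. Moreover $\kappa_k<1$, since $\tau_{iw}\ne0$ for all $R\in[0,1]$. The limit (1.5) is therefore *decreasing and concave in $R$*. Monotonicity was expected in Ref. [12] on the basis of perturbation theory.

As a check, note that the smallest partition with $d=2$ has four boxes, so

$$
\tau_\beta=1+R\,[(1-x)^{-\beta^2}-1]+O(x^4). \tag{4.11}
$$

With $\Lambda=-\log(1-x)$, a term by term expansion of (1.5) gives

$$
-\frac R6\Lambda+\frac{R(1-R)}{60}\Lambda^2+\frac{R(1-R)(2R-1)}{252}\Lambda^3+\cdots,
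$$

in agreement with the field theory expansion of Ref. [12].

### 4.4 The Painlevé equation

For one block, the function $\sigma(x)=x(1-x)\partial_x\log\tau_\beta$ satisfies

$$
\big[x(1-x)\sigma''\big]^2=4\sigma'\,(x\sigma'-\sigma)\,\big[\beta^2-\sigma-(1-x)\sigma'\big]. \tag{4.12}
$$

This is a sigma form of Painlevé VI [20]. To derive it, we follow the method of Ref. [21] and use its Lemma 2.2 and Theorem 2.3, the latter due to Widom.

These results concern an analytic matrix loop $\mathcal J=\Psi_-^{-1}\Psi_+$ on a circle, whose factors are analytic and invertible inside ($+$) and outside ($-$). Its Widom constant is $\det(1-\mathsf{ad})$, where the kernels with respect to $dz'/2\pi i$ are

$$
\mathsf a=\frac{1-\Psi_+(z)\Psi_+(z')^{-1}}{z-z'},\qquad \mathsf d=\frac{\Psi_-(z)\Psi_-(z')^{-1}-1}{z-z'} .
$$

Where this constant is nonzero, there is a second factorisation $\mathcal J=\tilde\Psi_+\tilde\Psi_-^{-1}$. The logarithmic derivative of the constant with respect to a parameter $x$ is then

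$$
\frac1{2\pi i}\oint\mathrm{tr}\big\{\mathcal J^{-1}\partial_x\mathcal J\,[\partial_z\tilde\Psi_-\tilde\Psi_-^{-1}+\Psi_+^{-1}\partial_z\Psi_+]\big\}dz. \tag{4.13}
$$

Take rank one projections $\varpi_1,\varpi_2$ in $\mathbb C^2$ with $\mathrm{tr}\,\varpi_1\varpi_2=R$. On a circle with $x<|z|<1$, put $\Psi_-=(1-x/z)^{-\beta\varpi_1}$ and $\Psi_+=(1-z)^{\beta\varpi_2}$. Let $\mathsf m(u,v)$ be (4.4) with $\Omega(u)=(1-u)^\beta$. Then

$$
\mathsf a=\varpi_2\,\mathsf m(z,z'),\qquad \mathsf d=-\varpi_1\frac{x}{zz'}\,\mathsf m\Big(\frac x{z'},\frac xz\Big),
$$

so the Widom constant equals (4.3). It is nonzero for small $x$, which suffices by analyticity.

Normalise $\tilde\Psi_-(\infty)=1$ and set $Y=\Psi_-\tilde\Psi_+=\Psi_+\tilde\Psi_-$. Liouville's theorem gives

$$
Y^{-1}\partial_zY=\frac{A_0}z+\frac{A_x}{z-x}+\frac{A_1}{z-1},\qquad Y^{-1}\partial_xY=-\frac{A_x}{z-x}.
$$

The residues have rank one and traces $\beta,-\beta,\beta$, and their sum is $\beta\varpi_2$. Writing $t_{ij}=\mathrm{tr}A_iA_j$, we get $t_{0x}+t_{1x}+t_{01}=-\beta^2$.

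The integral (4.13) equals $-\beta\,\mathrm{tr}(\varpi_1\partial_z\tilde\Psi_+\tilde\Psi_+^{-1})$ at $z=x$. Comparing it with the residue of $\frac12\mathrm{tr}(Y^{-1}\partial_zY)^2$ at that point, we find

$$
\sigma=(1-x)(\beta^2+t_{0x})-xt_{1x}.
$$

Compatibility of the two linear equations gives the Schlesinger equations. They imply

$$
\sigma'=t_{01},\qquad x(1-x)\sigma''=\pm(D_1-D_2),
$$

where $D_1=\mathrm{tr}A_0A_xA_1$ and $D_2=\mathrm{tr}A_0A_1A_x$. Thus $t_{0x}=\sigma-x\sigma'-\beta^2$ and $t_{1x}=-\sigma-(1-x)\sigma'$. The rank one property gives $D_1D_2=t_{0x}t_{1x}t_{01}$, and the Cayley–Hamilton identity gives $D_1+D_2=-2\beta\sigma'$. Computing $(D_1-D_2)^2$ from these relations proves (4.12).

By (4.11), the relevant solution is $\sigma=c_1x+c_2x^2+\cdots$, with $c_1=R\beta^2$ and $c_2=R(1-R)\beta^4$. When $c_2\neq0$, it is the only power series solution with these first terms. Indeed, the order $x^k$ of (4.12) determines $c_k$, which appears with coefficient $4c_2(k-1)^2$.

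### 4.5 A closed form at half reflection

For $R=1/2$ and $\beta=1/4$ the solution is algebraic, of the type classified in Ref. [22]. Put

$$
x=\frac{s^3(2-s)}{2s-1},\qquad \sigma=\frac{(2-s)(2s^2+s+2)}{144},\qquad 1<s\le2 .
$$

Direct differentiation gives

$$
\sigma'=\frac{(2s-1)^2}{144s(s-1)},\qquad x\sigma'-\sigma=\frac{(2-s)^2}{144(s-1)},
$$

$$
\frac1{16}-\sigma-(1-x)\sigma'=\frac{(s+1)^2}{144s},\qquad x(1-x)\sigma''=\frac{(2-s)(s+1)(2s-1)}{864s(s-1)}.
$$

Hence (4.12) holds. At $s=2$ we find $c_1=1/32$ and $c_2=1/1024$, so this is our solution. Integrating, and using $F_2(0)=\tau_{1/4}^2$, we obtain the purity

$$
\frac{\mathrm{Tr}\rho_A^2}{\mathrm{Tr}(\rho^0_A)^2}\to\Big(\frac s2\Big)^{1/6}(s-1)^{-5/24}\Big(\frac{s+1}3\Big)^{-1/8}. \tag{4.14}
$$

As $x\to1$ this grows like $(1-x)^{-5/72}$. The exponent $\frac18-\frac1{18}$ matches the known change in the logarithmic coefficient for a block touching the defect [10].

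## 5 A general relation between blocks across a defect and on one side of it

We now take an infinite chain with a finite defect. Thus $N=2$, and the core consists of finitely many consecutive sites of $\mathbb Z$. The block $A$ contains the core and the first $(a+o(1))L$ and $(b+o(1))L$ sites of leads 1 and 2, with $0<a\le b$. We set

$$
R=|\mathsf S_{22}|^2,\qquad x=\frac{(b-a)^2}{(b+a)^2},\qquad \delta q=\mathrm{Tr}(C_A-C_A^0).
$$

The displaced charge $\delta q$ is bounded, as one sees by summing the geometric series in (2.7). We shall prove that, for admissible $f$,

$$
\mathrm{Tr}[f(C_A)-f(C_A^0)]-[f(1)-f(0)]\,\delta q\to\Phi[f], \tag{5.1}
$$

with the same one-block functional as in Sec. 4. Hence $e^{-i\alpha\delta q}Z_n(\alpha)/Z_n^0(\alpha)\to F_n(\alpha)$, and (1.5) holds unchanged. This is the geometry of Ref. [12]. The result also gives a lattice proof, for one block, of the reflection property noted there.

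It suffices to treat $f(0)=f(1)=0$. We first prove convergence for such polynomials, then identify the limit, and finally give the uniform bound that extends it to admissible $f$.

### 5.1 Convergence for polynomials

The homogeneous projection $\Pi_0$ belongs to the same class of models, with an off-diagonal scattering matrix $\mathsf S_0$. Since $J_Lu\to0$ weakly, the finitely many rows and columns of the core do not affect the limits of Sec. 3. Thus

$$
\Pi\to P_{\mathsf S}=gPg^{-1},\quad g=\theta_-+\mathsf S\theta_+,\qquad \chi\to E=E_0+E_1 .
$$

Here $E_0$ projects on $|y|<a$ in both leads, and $E_1$ projects on $a<|y|<b$ in lead 2.

For $0<c<a$, let $B_c$ project on the core and the sites $j\le cL$. By (b) and (c), the following operators are regular:

$$
B_c\Pi(1-\chi),\qquad B_c\Pi_0(1-\chi),\qquad (\chi-B_c)(\Pi-\Pi_0),\qquad(\chi-B_c)\Pi_0B_{c/2}. \tag{5.2}
$$

Since $C_A-C_A^2=\chi\Pi(1-\chi)\Pi\chi$, both $B_cf(C_A)$ and $B_cf(C_A^0)$ converge in the sense $\Rightarrow$.

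For the remaining part, put $\mathcal D_k=C_A^k-(C^0_A)^k$ and write

$$
\mathcal D_{k+1}=\mathcal D_1C_A^k+C_A^0B_{c/2}\mathcal D_k+C_A^0(\chi-B_{c/2})\mathcal D_k .
$$

By (5.2) and induction on $k$, the operator $(\chi-B_c)\mathcal D_k$ converges in the sense $\Rightarrow$ for every $c$. Therefore

$$
\mathrm{Tr}[f(C_A)-f(C_A^0)]\to\mathrm{Tr}[f(EP_{\mathsf S}E)-f(EP_{\mathsf S_0}E)]. \tag{5.3}
$$

### 5.2 Identification of the limit

Choose a real $\varphi\in C_c^\infty(0,\infty)$ equal to $1$ near $[a,b]$. Put $\hat g=e^{\varphi\log\mathsf S}$ and $\hat P=\hat gP\hat g^{-1}$. Then $\hat P-P$ is trace class.

Let $E'$ be any of $E,E_0,E_1$. The unitary $u=g\hat g^{-1}$ commutes with $E'$, and $(u-1)E'$ is supported in some $[0,c]$ with $c<a$. The operator $Y=f(E'P_{\mathsf S}E')$ equals $uf(E'\hat PE')u^{-1}$. By Sec. 5.1, used with $b=a$ for $E_0$, both $(u-1)Y$ and $Y(u-1)$ are trace class. Hence $Y-u^{-1}Yu$ is trace class with zero trace, and

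$$
\Delta(E')\equiv\mathrm{Tr}[f(E'P_{\mathsf S}E')-f(E'PE')]=\mathrm{Tr}[f(E'\hat PE')-f(E'PE')]. \tag{5.4}
$$

Now let $\beta$ be small and imaginary. Let $j_\pm$ be the boundary values of $[(z-a)/(z+a)]^{\pm\beta}$ from the upper and lower half-planes. They are bounded, have bounded inverses, and satisfy $j_+j_-=1+\gamma E_0$. Multiplication by $j_-^{\pm1}$ preserves the range of $P$, and multiplication by $j_+^{\pm1}$ preserves that of $1-P$. Since $j_\pm$ are scalars, the same is true for $\hat P$. Testing on these two ranges gives

$$
1+\gamma E\hat P=j_+(1+\gamma E_1\hat P)\,j_+^{-1}(1+\gamma E_0\hat P), \tag{5.5}
$$

and the same identity holds for $P$.

It follows that $\det[(1+\gamma E'\hat P)(1+\gamma E'P)^{-1}]$ for $E'=E$ is the product of its values for $E_0$ and $E_1$. Expanding the logarithm in $\gamma$ shows that $\Delta(E)=\Delta(E_0)+\Delta(E_1)$.

Finally, $\Delta(E_0)=\mathrm{Tr}[gY_0g^{-1}-Y_0]$, where $Y_0=f(E_0PE_0)$ is scalar in the lead index. The operator in brackets is off-diagonal with respect to $\theta_\pm$, so $\Delta(E_0)=0$. Applying this to both $\mathsf S$ and $\mathsf S_0$, we may replace $E$ by $E_1$ in (5.3). Since $E_1P_{\mathsf S}E_1=K_{\mathsf S_{22}}$ and $E_1P_{\mathsf S_0}E_1=K_0$, the limit is $\Phi[f]$.

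### 5.3 The uniform bound

The perturbation $\Gamma=C_A-C_A^0$ does not satisfy $\Gamma\simeq0$ in general. We therefore move it into a second copy of the chain.

Let $\mathsf s$ and $\mathsf c$ be multiplication by $\sin\zeta(j/L)$ and $\cos\zeta(j/L)$ on $\mathbb Z$. Here $\zeta$ is smooth, equals $\pi/2$ near $0$, and has compact support in $(-a,a)$. By (5.2), $\mathsf c\Gamma\simeq(1-\mathsf s)\Gamma\simeq0$.

We also have $[\mathsf s,\Pi_0]\simeq[\mathsf c,\Pi_0]\simeq0$. Indeed, for $|i|,|j|\le aL$ these kernels have the form $L^{-1}\kappa(i/L,j/L)\sin k_F(i-j)$ with $\kappa$ smooth. A double Fourier series writes them as sums of rank one operators with rapidly decreasing norms. The other entries connect separated regions and are covered by (b) and (c).

Consequently the orthogonal operator $O=\begin{pmatrix}\mathsf c&-\mathsf s\\ \mathsf s&\mathsf c\end{pmatrix}$ commutes with $C_A^0\oplus\Pi_0$ up to $\simeq$, while $O(\Gamma\oplus0)O^\top\simeq0\oplus\Gamma$. Thus

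$$
O(C_A\oplus\Pi_0)O^\top\simeq C_A^0\oplus X,\qquad X=\Pi_0+\Gamma. \tag{5.6}
$$

Apply $\nu-\nu^2$ to both sides and read off the lower block. This gives

$$
X-X^2\simeq\mathsf s\Pi(1-\chi)\Pi\mathsf s\simeq0 .
$$

Because $|\nu-\mathbb 1_{\nu\ge1/2}|\le2|\nu-\nu^2|$ on $\mathbb R$, we may replace $X$ in (5.6) by its spectral projection on $[1/2,\infty)$. A polynomial that vanishes at $0$ and $1$ annihilates projections. Eq. (3.4) therefore gives $|\mathrm{Tr}[f(C_A)-f(C_A^0)]|\le C_p\|f'\|_p$, uniformly in $L$. This completes the proof of (5.1).

## 6 Symmetry resolution

Consider one block of length $\ell$ in either geometry, and integer charges such that

$$
q-\frac{k_F\ell}\pi=\Big(\frac{2\eta}\pi+o(1)\Big)\log\ell,\qquad \eta\in\mathbb R .
$$

All typical sectors correspond to $\eta=0$. We shall show that, for every real $n>0$,

$$
S_n(q)-S^0_n(q)\to\frac{\log F_n(-2\pi in\eta)-n\log F_1(-2\pi i\eta)}{1-n}. \tag{6.1}
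$$

For the von Neumann entropy, the right side is understood as its limit at $n=1$.

### 6.1 The saddle point

Write the eigenvalues of $C_A^0$ as $1/(1+e^{\epsilon_j})$. By (2.5), the $\epsilon_j$ have asymptotic density $\pi^{-2}\log\ell$. Put $p_j=1/(1+e^{n(\epsilon_j-\lambda)})$ and fix $\lambda$ by $\sum_jp_j=q$. Eq. (2.5) and monotonicity in $\lambda$ give

$$
\lambda\to2\pi\eta,\qquad \mathcal V\equiv\sum_jp_j(1-p_j)\sim\frac{\log\ell}{n\pi^2}.
$$

Shifting the contour in (2.1) to $\alpha=\theta-in\lambda$, we obtain

$$
\frac{\mathcal Z_n(q)}{\mathcal Z^0_n(q)}=\frac{\int W\mathcal R\,d\theta}{\int W\,d\theta},\qquad W=e^{-iq\theta}\prod_j(1-p_j+p_je^{i\theta}),\qquad \mathcal R=\frac{Z_n(\alpha)}{Z^0_n(\alpha)} . \tag{6.2}
$$

Factor by factor, $|W|\le e^{-\mathcal V(1-\cos\theta)}$. The product $W\mathcal R/\mathcal R(0)$ has the same form, built on the eigenvalues of $C_A$. Its variance is $\mathcal V+O(1)$ by (4.2) or (5.1). Thus the region $|\theta|>1$ contributes only a negative power of $\ell$.

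Let $\langle\cdot\rangle$ denote the average over $|\theta|\le1$ with weight $W$. The central limit theorem gives $W(\theta/\sqrt{\mathcal V})\to e^{-\theta^2/2}$. Hence the average of any function that is $O(|\theta|^k)$ is $O(\mathcal V^{-k/2})$. The function $\mathcal R$ is analytic and uniformly bounded near $[-1,1]$, so it is uniformly Lipschitz there. Therefore (6.2) equals

$$
\mathcal R(0)+o(1)=e^{n\lambda\delta q}F_n(-2\pi in\eta)+o(1),
$$

where $\delta q\to0$ for the block away from the boundary. The factor containing $\delta q$ cancels in (2.1), which proves (6.1) for $n\ne1$.

For $n=1$ we use $S_{\rm vN}(q)=(1-\partial_n)\log\mathcal Z_n(q)$ and differentiate (6.2) at fixed $\lambda$. We have $\partial_np_j=-(\epsilon_j-\lambda)p_j(1-p_j)$. By (2.5), $\sum_j|\partial_np_j|=O(\mathcal V)$. Also $\sum_j\partial_np_j=o(\mathcal V)$, because the summand is odd in $\epsilon_j-\lambda$.

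The first estimate, with its analogue for $C_A$, shows that $|\theta|>1$ remains negligible. The two estimates together show that $\kappa=\partial_n\log W$ satisfies

$$
|\kappa|\le o(\mathcal V)|\theta|+O(\mathcal V)\theta^2\qquad\text{for }|\theta|\le1 .
$$

Up to the negligible part, the derivative of (6.2) is $\langle\partial_n\mathcal R\rangle+\langle\kappa(\mathcal R-\langle\mathcal R\rangle)\rangle$. The second term is $o(1)$, since $\mathcal R-\langle\mathcal R\rangle=O(|\theta|+\mathcal V^{-1/2})$. The first term is $\partial_n\mathcal R(0)+o(1)$, which is controlled by (4.2) or (5.1) because $\partial_nf_{n,\alpha}$ is admissible. This proves (6.1) at $n=1$.

### 6.2 Dependence on the charge sector

At $R=1$, the right side of (6.1) equals $\frac{n+1}{12n}\log(1-x)$ for every $\eta$. A perfect mirror thus shifts all these sectors by the same amount.

This is no longer true for partial reflection. For integer $n\ge2$, Eqs. (1.4) and (4.11) turn the right side of (6.1) into

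$$
\frac{n+1}{12n}R\log(1-x)+\frac{n+1}{4n}R(1-R)\Big(\eta^2+\frac{7-3n^2}{120n^2}\Big)x^2+O(x^3). \tag{6.3}
$$

For $0<R<1$, the boundary therefore adds a universal term that breaks equipartition. It is independent of the filling and of the details of the core at given $R$.

## 7 Conclusions

We determined the boundary contribution to the charged and symmetry resolved entropies of lattice free fermions for any reflection probability. The formula of Bonsignori and Calabrese for the detached block is the case $R=1$, and it no longer depends on a conjecture. For general $R$ the power law is replaced by the tau function (1.3), which also solves the problem of an asymmetric block across a defect.

Our theorems concern the ratio to the homogeneous chain. For one block and integer $n$, they combine with (2.4) into complete rigorous asymptotics. For non-integer $n$, the bulk factor (1.1) is taken from the literature and is not rederived here.

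We did not estimate the rate of convergence, and the limits are not claimed to be uniform as $x\to1$. It remains to find the oscillating lattice corrections for general $R$, and the constant in the behaviour of $\tau_\beta$ as $x\to1$.
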